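# A restart proof of the asymptotic optimality of priority policies for restless bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verloop proved that the priority policies derived from a linear program are asymptotically optimal for multi-class restless bandits, with a fixed or a dynamic population. She assumed a global attractor and a technical condition on invariant laws. We give a one-page proof. It restarts the chain at finitely many state-dependent horizons and takes no limit of measures. In a separate section we show that the technical condition can be deleted from the theorem.

## 1. Introduction

### Previous results

Whittle [13] conjectured that his index policy is asymptotically optimal when there are many bandits. Weber and Weiss [12] proved this for a fixed population of identical bandits whose fluid equation has a global attractor. Verloop [11, Proposition 4.14] proved the general theorem. It covers a whole family of priority policies, several classes, non-indexable bandits, and arrivals and departures. This is the theorem we reprove. Her separate result that Whittle's policy belongs to the family is neither used nor reproved here.

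The simplest proof I know at this level of generality has two parts.

* **The priority policy attains the fluid value.** One proves a finite-time fluid limit (Kurtz's theorem), extracts a weak limit of the invariant laws, shows that it is invariant for the flow, and identifies it as a point mass. Verloop cites [3] for this. Benaïm and Le Boudec [2] give a concise general version, which uses Prokhorov's theorem, Skorokhod representation and Poincaré recurrence.
* **No policy does better.** Verloop [11, Appendices A and B] uses Poisson time changes, Fatou's lemma and pathwise subsequences, with a case distinction by type of stability.

Later work treats fixed populations. Gast, Gaujal and Yan [4, 5] obtain exponential rates, assuming uniform attraction and non-degeneracy. Goldsztajn and Avrachenkov [6] use an interchange of limits for more general controls in discrete time. Hong, Xie, Chen and Wang [7] avoid the attractor assumption by using other policies.

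### What is new

1. **One elementary lemma replaces the weak-convergence argument.** Lemma 3 uses only Gronwall's inequality, a finite cover and the Markov property. It involves no invariant law. For a fixed population, the unichain assumption therefore disappears.
2. **One inequality gives the lower bound in all cases.** It also removes the assumption in [11] that costs are positive when the competing policy is only (mean) rate-stable.
3. **The technical condition is unnecessary** (Theorem 2). Verloop [11, Section 9] asks how generally her Condition 4.12 holds. We show that the optimality theorem never needs it.

The simplified proof is Section 3. Section 4 proves the strengthening in item 3, and Section 3 does not depend on it.

The ideas have precedents. Blocks of state-dependent length appear in the Katznelson–Weiss proof of the ergodic theorem [8], and in the drift criteria of Malyshev–Men'shikov and Meyn–Tweedie (see [9]). The Lagrangian bound goes back to [13]. Mean-square fluid estimates are standard; see [1]. Multi-step drift bounds that are uniform in the system size are used, for example, in [10].

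We use only textbook facts: linear programming duality, Gronwall's inequality, the variance of a compensated jump process, and basic Markov chain theory.

## 2. Model and statements

Let $S$ be the finite set of pairs (class, state), which we simply call states. Population vectors are row vectors, and $|\cdot|$ is the $\ell^1$ norm.

Under action $a\in\{0,1\}$ (passive or active), a bandit moves within its class according to a rate matrix $Q^a$. The $j$th row sum of $Q^a$ is minus the departure rate from $j$. In the system of size $r$:

* bandits arrive in state $j$ as a Poisson process of rate $r\lambda_j$;
* at most $r\alpha$ bandits are active at any time;
* the initial population is $rx$.

Here $r\ge1$ runs through values for which $r\alpha$ and $rx$ are integral. A policy is any non-anticipating choice of the active bandits.

For a **fixed population** there are no arrivals or departures, and $\mathcal Z$ is the compact set of vectors $z\ge0$ with the same class totals as $x$. For a **dynamic population**, $\mathcal Z=\mathbb R_+^S$.

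Let $\xi_t=(\xi_t^0,\xi_t^1)$ list the numbers of passive and active bandits in each state, divided by $r$. Put $Z_t=\xi_t^0+\xi_t^1$. Then $\xi_t$ lies in the polyhedron
$$\mathcal P=\{\xi\ge0:\ \xi^0+\xi^1\in\mathcal Z,\ |\xi^1|\le\alpha\}.$$
The cost rate $c(\xi)$ is linear, with coefficients of any sign. Let $V_-^{r,\pi}$ and $V_+^{r,\pi}$ be the lower and upper limits, as $T\to\infty$, of
$$\frac1T\,\mathbb E_x\int_0^Tc(\xi_t)\,dt$$
under policy $\pi$. Write $V^{r,\pi}$ when they agree. The drift and the linear program are
$$D(\xi)=\lambda+\xi^0Q^0+\xi^1Q^1,\qquad v^*=\min\{c(\xi):\xi\in\mathcal P,\ D(\xi)=0\}.\tag{LP}$$

A **priority policy** is given by a total order $\succ$ on $S$ and a set of never-activated states, which rank last. At population $z$ it activates the mass
$$u_j(z)=\min\Big\{z_j,\Big(\alpha-\sum_{i\succ j}z_i\Big)^+\Big\}$$
in state $j$, except that $u_j=0$ for never-activated states. Put $\xi(z)=(z-u(z),u(z))$ and $F(z)=D(\xi(z))$. Both $F$ and $c(\xi(\cdot))$ are globally Lipschitz, say with constant $L$. Let $\phi_t(y)\in\mathcal Z$ be the solution of $\dot z=F(z)$ starting at $y\in\mathcal Z$.

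Verloop's Conditions 4.10 and 4.12 are the following.

**(G)** There is a point $z^*$ such that $\xi(z^*)$ is optimal for (LP) and $\phi_t(y)\to z^*$ for every $y\in\mathcal Z$. No uniformity in $y$ is assumed.

**(U)** For each $r$, the chain $Z$ under the priority policy has a unique invariant law $p^r$. These laws have finite means and are tight and uniformly integrable.

**Theorem 1.** *Let $\pi^*$ be a priority policy satisfying (G) and, for a dynamic population, (U). Then:*

*(a) $V_-^{r,\pi}\ge v^*$ for every $r$ and every policy $\pi$ under which $Z_T/T\to0$ in probability.*

*(b) $V^{r,\pi^*}$ exists and tends to $v^*$ as $r\to\infty$.*

*In particular, $\lim_r V^{r,\pi^*}\le\liminf_r V_-^{r,\pi}$ for all policies as in (a).*

For a fixed population, (a) covers every policy. For a dynamic population, it covers every policy that is stable (has a unique invariant law), rate-stable ($Z_T/T\to0$ almost surely), or mean rate-stable ($\mathbb EZ_T/T\to0$). So Theorem 1 contains [11, Proposition 4.14].

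**Convention.** As in [11, Appendices B and D], a unique invariant law $p$ is understood to govern the chain from its initial state. That is, the law of $Z_T$ converges to $p$ and, if $p$ has finite mean, expected time averages of functions of linear growth converge to their $p$-means. This is automatic when $p(x)>0$, and so for irreducible chains. For the competing policies the convention is necessary (Section 5). For $\pi^*$, the next theorem removes it together with (U).

**Theorem 2.** *Under (G) alone, $V^{r,\pi^*}$ exists for all large $r$ and tends to $v^*$.*

## 3. Proof of Theorem 1

Start any policy at $Z_0=z$. The population grows only through arrivals, so
$$|Z_t|\le|z|+A_t,\qquad rA_t\sim\text{Poisson}(r|\lambda|t).\tag{1}$$
Jumps have size at most $2/r$ and total rate $O(r(1+|Z_t|))$. Compensating them gives a mean-zero martingale $M$ with
$$Z_t=z+\int_0^tD(\xi_s)\,ds+M_t,\qquad \mathbb E|M_t|^2\le\frac{Ct(1+|z|+t)}{r}.\tag{2}$$

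### The lower bound

By linear programming duality, the constraint $D(\xi)=0$ has a Lagrange multiplier. This is a column vector $\psi$ such that
$$c(\xi)+D(\xi)\psi\ge v^*\qquad\text{for all }\xi\in\mathcal P.$$
Put $\xi=\xi_t$, integrate, and use (2):
$$\frac1T\,\mathbb E_x\int_0^Tc(\xi_t)\,dt\ \ge\ v^*-\frac{(\mathbb E_xZ_T-x)\psi}{T}.$$
By (1), the variables $Z_T/T$, $T\ge1$, are bounded in $L^2$. They tend to zero in probability, hence also in mean. This proves (a).

### The priority policy

From now on the policy is $\pi^*$. By (2) and Gronwall's inequality,
$$\big(\mathbb E_z|Z_t-\phi_t(y)|^2\big)^{1/2}\le e^{Lt}\Big(|z-y|+\sqrt{Ct(1+|z|+t)/r}\Big).\tag{3}$$
Write $\rho(z)=|z-z^*|$.

**Lemma 3 (restart).** *Assume (G). Let $K\subset\mathcal Z$ be compact and let $\varepsilon>0$. There is a constant $B$ such that, for all large $r$, all initial populations $z$ and all $T$,*
$$J(z,T):=\mathbb E_z\int_0^T\big((\rho\mathbf 1_K)(Z_t)-\varepsilon\big)\,dt\le B.$$

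*Proof.* For each $y\in K$, (G) gives a time $t_y\ge1$ with
$$\int_0^{t_y}\rho(\phi_t(y))\,dt<\varepsilon t_y.$$
By (3), $J(z,t_y)\le0$ for all large $r$ and all $z$ in a fixed neighbourhood of $y$. Finitely many of these neighbourhoods cover $K$. So there is an integer $\tau$ such that, for all large $r$, each initial population $z\in K$ has a time $t(z)\in[1,\tau]$ with $J(z,t(z))\le0$.

Put $B=\tau\max_K\rho$. The claim is clear for $T\le\tau$. Suppose it holds for all horizons up to $n\ge\tau$, and let $n<T\le n+1$.

If $z\in K$, restart the chain at time $t(z)$:
$$J(z,T)=J(z,t(z))+\mathbb E_zJ\big(Z_{t(z)},T-t(z)\big)\le0+B.$$

If $z\notin K$, the integrand is negative until the time $\sigma$ at which the chain enters $K$. Restart there and use the case just proved:
$$J(z,T)\le\mathbb E_z\big[J(Z_\sigma,T-\sigma);\ \sigma<T\big]\le B.\qquad\square$$

Write $\langle f\rangle_r=\limsup_{T\to\infty}T^{-1}\mathbb E_x\int_0^Tf(Z_t)\,dt$. Since $|c(\xi(z))-v^*|\le L\rho(z)$, Lemma 3 gives, for all large $r$,
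$$|V_\pm^{r,\pi^*}-v^*|\le L\varepsilon+L\langle\rho\mathbf 1_{K^c}\rangle_r.\tag{4}$$

For a fixed population, take $K=\mathcal Z$. The last term vanishes, and $V^{r,\pi^*}$ exists because the chain is finite.

For a dynamic population, $V^{r,\pi^*}$ is the $p^r$-mean of the cost, and the last term equals $L\int_{K^c}\rho\,dp^r$. By uniform integrability, a large enough $K$ makes this at most $\varepsilon$ for every $r$.

Since $\varepsilon$ is arbitrary, (b) follows. This completes the proof of Theorem 1. ∎

## 4. A strengthening: proof of Theorem 2

Only the dynamic population needs attention. We will show that (G) implies
$$\langle|\cdot|^2\rangle_r\le C\qquad\text{for all large }r.\tag{5}$$
Constants $C$ may change from line to line. They never depend on $r$ or on the initial population.

Put $Q=Q^0$, $P_t=e^{tQ}$ and $b(z)=\lambda+u(z)(Q^1-Q^0)$. Then $F(z)=zQ+b(z)$, and $b$ is **bounded**. Variation of constants gives
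$$\phi_t(z)=zP_t+\int_0^tb(\phi_s(z))P_{t-s}\,ds,\qquad Z_t=zP_t+\int_0^tb(Z_s)P_{t-s}\,ds+N_t,\tag{6}$$
where $N_t=\int_0^tdM_s\,P_{t-s}$. Let $\mathbf 1_j$ be the $j$th unit column vector.

**Lemma 4 (the fluid drains at a linear rate).** *Under (G), there are a linear form $W$ with strictly positive coefficients and a constant $C$ such that*
$$W(\phi_t(z))\le(W(z)-t)^++C\qquad\text{for all }z\ge0,\ t\ge0.\tag{7}$$

*Proof.* Consider a bandit that is always passive. Let $R_0\subset S$ be its transient states and $R_1,\dots,R_m\subset S$ its recurrent classes. Number the recurrent classes in decreasing order of their highest-ranked states, and put $S_i=R_0\cup\dots\cup R_i$.

We construct forms $W_i$ that satisfy (7) with constants $C_i$, and whose coefficients are positive on $S_i$ and zero elsewhere. Then $W=W_m$ proves the lemma.

Let $g_j$ be the mean time that a passive bandit started at $j$ spends in $R_0$, and put $W_0(z)=zg$. Along a solution,
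$$\dot W_0=-\sum_{j\in R_0}z_j+b(z)g.$$
This is at most $-1$ whenever $W_0$ is large, so $W_0$ satisfies (7).

Now suppose $W_{i-1}$ is given. Let $k$ be the highest-ranked state of $R_i$, and let $\mu$ be the passive stationary law on $R_i$. Let $h_j$ be the probability that a passive bandit started at $j$ is absorbed in $R_i$, and put $H(z)=zh$. Since $Qh=0$, we have $\dot H=b(z)h$ along solutions. Hence $|\dot H|\le\beta$ for a constant $\beta$.

*Step 1: saturation.* Call $z$ saturated if $z_k\ge\alpha$. Every state ranked below $k$ is then passive. Every state ranked above $k$ lies in $S_{i-1}$. So for saturated $z$, the vector $u(z)$ depends only on the restriction of $z$ to $S_{i-1}$.

No passive transition enters $S_{i-1}$ from outside. Therefore, while a solution is saturated, its restriction to $S_{i-1}$ solves an autonomous Lipschitz equation and determines $\dot H$. Two solutions that initially agree on $S_{i-1}$ thus have the same increments of $H$ as long as both stay saturated.

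*Step 2: reference solutions.* Let $Y$ be the compact set of vectors $y\ge0$ supported on $S_{i-1}$ with $W_{i-1}(y)\le C_{i-1}$. Consider $z(t)=\phi_t(y+a\mu)$ for $y\in Y$ and $a>0$.

The vector $P_t(\mathbf 1_k-\mu_kh)$ decays exponentially in $t$, and its product with $\mu$ is zero. So (6) gives
$$z_k(t)\ge\mu_kH(z(t))-C,$$
with $C$ independent of $a$, $y$ and $t$. Fix $a$ so large that
$$\mu_k(a-\beta-1)-C\ge\alpha\qquad\text{and}\qquad a-\beta-1>H(z^*).$$
Initially $H\ge a$, so by (G) it eventually falls by more than $\beta+1$. Let $\theta(y)$ be the first time it has fallen by $\beta+1$. The solution is saturated on $[0,\theta(y)]$. By continuity of the flow and compactness of $Y$, the number $\kappa=1+\sup_Y\theta$ is finite.

*Step 3: arbitrary solutions.* There is $\delta>0$ with $(P_t)_{jk}\ge\delta h_j$ for all $j$ and all $t\in[1,\kappa]$. By (6), there is then a level $\ell$ such that any solution starting with $H\ge\ell$ is saturated during $[1,\kappa]$.

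Take any solution, and write $H(t)$ and $W_{i-1}(t)$ for the values along it. Put $t_0=W_{i-1}(0)$. From time $t_0$ on, its restriction to $S_{i-1}$ lies in $Y$.

Suppose $t\ge t_0$ and $H(t)\ge\ell$. Let $y$ be the restriction at time $t+1$. Steps 1 and 2 give
$$H(t+1+\theta(y))=H(t+1)-\beta-1\le H(t)-1.$$
So, after $t_0$ and above level $\ell$, the function $H$ loses at least $1$ over successive blocks with lengths in $[1,\kappa]$.

Given $t\ge t_0$, start these blocks at the last time in $[t_0,t]$ at which $H\le\ell$, or at $t_0$ if there is none. Using $|\dot H|\le\beta$ on the unfinished block, we get
$$\kappa H(t)\le\big(\kappa H(t_0)+t_0-t\big)^++C.\tag{8}$$

Set $W_i=(1+\kappa\beta)W_{i-1}+\kappa H$. For $t\le t_0$, the induction hypothesis and $|\dot H|\le\beta$ give $W_i(t)\le W_i(0)-t+C$. For $t\ge t_0$, inequality (7) follows from (8), because $W_{i-1}(t)\le C_{i-1}$ and $\kappa H(t_0)+t_0\le W_i(0)$. □

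**Lemma 5 (the mean follows the fluid uniformly).** *For each fixed $T$ there is a constant $C$ such that $|\mathbb E_zZ_T-\phi_T(z)|\le C/\sqrt r$ for all $r$ and all initial populations $z$.*

*Proof.* Fix $t\le T$ and $j\in S$. Put $f_s=P_{t-s}\mathbf 1_j$, which has entries in $[0,1]$, so that $N_{t,j}=\int_0^tdM_s\,f_s$. Products of column vectors are taken entrywise.

For one passive bandit, the sum over its jumps of the rate times the squared change in $f_s$ is the corresponding entry of
$$Qf_s^2-2f_s(Qf_s)=(Q+\partial_s)f_s^2.$$
Here a departed bandit has value $0$. Arrivals and active bandits change the total jump rate by only $O(r)$. Hence
$$r\,\mathbb EN_{t,j}^2=\int_0^t\mathbb EZ_s\,(Q+\partial_s)f_s^2\,ds+O(1)=\mathbb EZ_{t,j}-zf_0^2+O(1)\le\phi_t(z)_j+C.\tag{9}$$
The second equality uses $\frac d{ds}\mathbb EZ_s=\mathbb EZ_s\,Q+O(1)$. The last step uses (6).

On $\mathbb R_+^S$, the map $b$ is a Lipschitz function of the truncated coordinates $\chi(z_j)$, where $\chi(a)=\min(a^+,\alpha)$. For $a\ge0$ and real $n$,
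$$|\chi(a+n)-\chi(a)|\le\frac{1+\alpha}{1+a}\,|n|.\tag{10}$$
Indeed, the left side is at most $|n|$, and if $a>\alpha$ it is at most $\alpha|n|/a$.

Take $a=\phi_t(z)_j$ and $n=N_{t,j}$. By (9), the right side of (10) has mean at most $C/\sqrt r$. Let $\Delta_t=\mathbb E|b(Z_t)-b(\phi_t(z))|$. Subtracting the two equations in (6) now gives
$$\Delta_t\le\frac C{\sqrt r}+C\int_0^t\Delta_s\,ds.$$
By Gronwall's inequality, $\Delta_t\le C/\sqrt r$ on $[0,T]$. Finally, (6) gives $|\mathbb E_zZ_T-\phi_T(z)|\le\int_0^T\Delta_s\,ds$. □

*Proof of Theorem 2.* Let $T$ be one more than the constant in (7). Starting from $z$, put
$$w=W(z),\qquad w'=W(\phi_T(z)),\qquad\eta=W(Z_T)-w'.$$
Lemma 4, Lemma 5, (3) and (1) give, respectively,
$$w'\le\max(w-1,C),\qquad|\mathbb E\eta|\le\frac C{\sqrt r},\qquad\mathbb E\eta^2\le\frac{C(1+w)}r,\qquad\eta\le C(w+A_T).$$
Separating the cases $A_T\le w$ and $A_T>w$, the last bound gives $\eta^3\le Cw\eta^2+CA_T^3$. Also $\mathbb EA_T^3\le C$. Expanding $(w'+\eta)^3$, we obtain for all large $r$
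$$\mathbb E_zW(Z_T)^3\le(w')^3+\frac{C(1+w^2)}{\sqrt r}+C\le w^3-w^2+C.$$
Summing over the times $0,T,2T,\dots$ gives
$$\sum_{l<n}\mathbb E_xW(Z_{lT})^2\le W(x)^3+Cn.$$
The coefficients of $W$ are positive, and (1) controls the intermediate times. This proves (5).

Take $K=\{z\ge0:|z|\le R\}$ with $R\ge|z^*|$. By (5), the last term of (4) is at most $C/R$. Hence $V_\pm^{r,\pi^*}\to v^*$.

It remains to see that $V_+^{r,\pi^*}=V_-^{r,\pi^*}$ for large $r$. The transition probabilities of a countable continuous-time chain converge as $t\to\infty$, and $K$ contains finitely many states of the chain. So the expected average cost incurred inside $K$ converges. By (5), the cost incurred outside $K$ contributes at most $C/R$ in the limit. Let $R\to\infty$. ∎

## 5. Remarks on the hypotheses

**The form of (G).** In [11], the attractor is an optimal solution $\xi^*$ of (LP), which gives (G) directly. One could instead read Condition 4.10 as convergence of the totals only, to $z^*=\xi^{*0}+\xi^{*1}$. Then (G) still follows. The limit $z^*$ is an equilibrium, so $\xi(z^*)$ is feasible. Verloop's policies serve first the states that are fully active in $\xi^*$, and then the partly active ones. If capacity is slack, they never serve the wholly passive ones. So every inequality that is tight at $\xi^*$ is tight at $\xi(z^*)$, and $\xi(z^*)$ is optimal by complementary slackness.

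**The convention on stable competitors is necessary.** Take one class with two states and $\alpha=2$. Bandits arrive in state 1 at rate $1$. Passive bandits do not move, and active bandits depart at rate $1$. The only cost is $1$ per unit time for each active bandit in state 1. Then $v^*=1$, and the order $1\succ2$ satisfies (G) and (U).

Now consider the policy that idles whenever a bandit in state 2 is present, and otherwise serves as many bandits as possible. It has exactly one invariant law, that of an $M/M/2r$ queue. Yet from $x=(0,1)$ its cost is $0$. So the lower bound is false if "stable" means only that a unique invariant law exists, with no link to the initial state.

**Several actions.** The lower bound uses only that $\mathcal P$ is a polyhedron and that $c$ and $D$ are affine. The multi-action priority policies of [11, Remark 4.7] use one fixed active mode in each state, so the rest of the argument applies to them unchanged.
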